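\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathbf m}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Geometry of Entanglement Sudden Death:\\ The Autonomous Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Open quantum systems fall into six classes, according to the position of their asymptotic states relative to the separable ones. Drumond and Terra Cunha gave examples of all six, but used time-dependent generators for two of them. We prove that time-independent generators realize exactly five classes, for any number of parties and any finite dimensions. We then determine which information such a system can store forever if every initial state suffers sudden death, if all asymptotic states are separable, and, for two parties, if all asymptotic states are entangled. In each case the condition is necessary and sufficient. The missing class remains empty for genuine multipartite entanglement. For the Schmidt number it reappears, and we find the exact dimensions in which it does.
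\end{abstract}

\section{Introduction}

The fate of entanglement in an open system depends on where the asymptotic states lie. This idea, due to Terra Cunha \cite{geo}, sorts relaxing dynamics into six classes, and Drumond and Terra Cunha \cite{examples,source} found a two-qubit example in each. Two of their examples are non-autonomous: the one with many asymptotic states, all interior to the separable set, and the one with many asymptotic states, all entangled. Those papers do not decide whether the time dependence can be avoided.

Later work showed that every non-unitary Markovian dynamics disentangles \emph{some} state in finite time \cite{DDTN}, and characterized when Markovian noise on one party eventually breaks its entanglement with a reference system \cite{LG,HRS}. Channels with only separable outputs were introduced in \cite{MZ}. On the static side, the largest dimension of a subspace without product vectors is known \cite{Wallach,Partha}, and states of low rank are almost surely entangled \cite{WS,RW}. The asymptotic set of a Lindblad equation, however, may contain several blocks, each of them a noiseless subsystem made of mixed states \cite{BN}. Results on single subspaces do not describe such a set.

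Here we solve the existence problem for autonomous systems, in a finer form: \emph{which information can a system keep forever, given the fate of its entanglement?} Of the two classes above, the first turns out to be empty and the second already occurs for two qubits. We close with the scope of the results and some open questions.

\section{Statement of the Results}

Let $\HH=\HH_1\otimes\dots\otimes\HH_n$, with $n\ge2$, local dimensions $2\le d_1\le\dots\le d_n$, and total dimension $N$. As in \cite{source}, $D$ is the set of states, $S$ is the set of fully separable states, and $E=D\setminus S$. The interior $\inter S$ and the boundary $\partial S$ are taken relative to $D$, so $\inter S$ contains some singular states.

An \emph{autonomous system} is a semigroup of channels $\Lambda_t=e^{t\mathcal L}$. Its asymptotic set $A$ consists of the limit points, as $t\to\infty$, of all its trajectories. The classes of \cite{source} are as follows. In classes 1, 2 and 3, $A$ is a single point of $\inter S$, $\partial S$ and $E$, respectively. In classes 4, 5 and 6, $A$ has more than one point, and $A\subset\inter S$, $A\cap\partial S\ne\emptyset$ and $A\subset E$, respectively.

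We use the structure theorem of Baumgartner and Narnhofer \cite[Theorem 2]{BN}. There are an orthogonal decomposition of $\HH$ and full-rank states $\tau_j$ on the spaces $F_j$ such that
\begin{equation}\label{eq:A}
\HH=\HH_0\oplus\bigoplus_{j=1}^s K_j\otimes F_j,\qquad
A=\Big\{\bigoplus_{j=1}^s p_j\,\sigma_j\otimes\tau_j\Big\}.
\end{equation}
Here $(p_j)$ ranges over probability vectors and $\sigma_j$ over states on $K_j$. Each $K_j$ carries a Hamiltonian $h_j$, and a state in \eqref{eq:A} is stationary if $[h_j,\sigma_j]=0$ for all $j$. The factorizations $K_j\otimes F_j$ need have no relation to the parties.

Put $m_j=\dim K_j$. We call $\mm=(m_1,\dots,m_s)$ the \emph{memory type} of the system and write $|\mm|=\sum_jm_j$. The system stores forever a classical label $j$ together with an $m_j$-level quantum system. It has $|\mm|$ perfectly distinguishable stationary states, and $\dim A=\sum_j m_j^2-1$. In particular, $A$ is a point exactly when $\mm=(1)$.

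A \emph{bar} is a subspace $x_1\otimes\dots\otimes V\otimes\dots\otimes x_n$, in which one party contributes a subspace $V$ and each other party a fixed unit vector. For two parties we put $c=(d_1-1)(d_2-1)$.

\begin{theorem}\label{thm:main}
Let $\mm$ be a list of positive integers with $|\mm|\le N$. There is an autonomous system of type $\mm$ in which
\begin{enumerate}
\item[(a)] $A\subset\inter S$, if and only if $\mm=(1)$;
\item[(b)] every initial state is separable from some time on, if and only if $|\mm|\le d_n$;
\item[(c)] $A\subset S$, if and only if $\HH$ contains mutually orthogonal bars of dimensions $m_1,\dots,m_s$;
\item[(d)] $A\cap\partial S\neq\emptyset$, for every $\mm$;
\item[(e)] $A\subset E$, in the case $n=2$, if and only if either
\[
\max_jm_j\le c\quad\text{and}\quad|\mm|\le N-2,
\]
or $d_1=2$, $d_2\ge3$ and $\mm=(d_2)$.
\end{enumerate}
\end{theorem}

In (b) the time is allowed to depend on the initial state.

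Other kinds of entanglement correspond to other choices of $S$. Given a nonempty family of partitions of the parties, each into at least two groups, the corresponding \emph{partially separable} states are the mixtures of pure states that are product for some partition in the family. Full separability is the smallest choice. The largest is biseparability, whose complement is genuine multipartite entanglement. For two parties, a state has \emph{Schmidt number at most $k$} if it is a mixture of pure states of Schmidt rank at most $k$.

\begin{theorem}\label{thm:kinds}
\begin{enumerate}
\item[(a)] Let $S$ be any set of partially separable states. Then autonomous systems realize classes 1, 2, 3, 5 and 6, and never class 4.
\item[(b)] Let $n=2$, let $2\le k<d_1$, and let $S$ be the set of states of Schmidt number at most $k$. Then autonomous systems realize classes 1, 2, 3, 5 and 6. They realize class 4 if and only if
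\[
d_1d_2\ \ge\ 2(d_1-k)(d_2-k)+2 .
\]
\end{enumerate}
\end{theorem}

\section{Proofs}

\subsection{The five classes that always occur}

\begin{lemma}\label{lem:real}
Every set of the form \eqref{eq:A} is the asymptotic set of an autonomous system.
\end{lemma}

\begin{proof}
Let $\Pi_0,\dots,\Pi_s$ project onto the summands of $\HH$, and fix $\omega\in A$. The channel
\[
\mathcal P(\rho)=\Tr(\Pi_0\rho)\,\omega+\sum_{j=1}^s\Tr_{F_j}(\Pi_j\rho\Pi_j)\otimes\tau_j
\]
is idempotent and maps $D$ onto $A$. The generator $\mathcal L=\mathcal P-\id$ gives $\Lambda_t=e^{-t}\id+(1-e^{-t})\mathcal P$.
\end{proof}

Let $S$ be any of the sets in Theorem \ref{thm:kinds}. Its pure states form a proper algebraic subset of $\PP(\HH)$, so every pure product state lies in $\partial S$. Also $I/N\in\inter S$ \cite{ZHSL}. Taking for $A$ the state $I/N$, a pure product state, or a pure state outside $S$ gives classes 1, 2 and 3. Now take $\dim F_j=1$ and let the $K_j$ be spanned by disjoint sets of vectors from an orthonormal product basis. This gives class 5 and proves Theorem \ref{thm:main}(d).

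For class 6 with $n=2$, let $\Phi=d_1^{-1/2}\sum_{i=0}^{d_1-1}\ket{ii}$, and let $A$ be the segment joining the orthogonal pure states $(\Phi\pm\ket{01})/\sqrt2$. Every vector $\alpha\Phi+\beta\ket{01}$ with $\alpha\ne0$ has Schmidt rank $d_1$. Hence the only state of $S$ supported on this plane is $\ket{01}\bra{01}$, which is not in $A$.

For the remaining case, recall that the product vectors of $\mathbb C^\alpha\otimes\mathbb C^\beta$ form a projective variety of codimension $(\alpha-1)(\beta-1)$ and degree $\binom{\alpha+\beta-2}{\alpha-1}$ (see, e.g., \cite{WS}). If $n\ge3$, this codimension is at least $2$ for every bipartition. A general two-dimensional subspace then contains no vector that is product across a bipartition, and we let $A$ consist of all states on that subspace.

\subsection{The empty class}

For two parties, the next lemma follows from the results of \cite{WS,RW}, and we use the same kind of dimension count.

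\begin{lemma}\label{lem:rank}
A state in the interior of the biseparable set has rank greater than $N/2$.
\end{lemma}

\begin{proof}
Suppose that such a state $\rho$ has rank $r\le N/2$. Consider a general subspace $R$ of dimension $r$, and a bipartition with dimensions $\alpha\le\beta$. If $\alpha\ge3$, then $(\alpha-1)(\beta-1)\ge\lfloor N/2\rfloor\ge r$, and $R$ contains no product vector. If $\alpha=2$, the same holds unless $r=N/2$, in which case $R$ contains exactly $r$ product rays.

The number of bipartitions with $\alpha=2$ is less than $N/2$: it is $1$ for $N=4$, and at most $\log_2N$ for $N\ge6$. Altogether, then, $R$ contains fewer than $r^2$ rays that are product across some bipartition. Every biseparable state supported on $R$ is a mixture of these rays. So these states do not span the Hermitian operators on $R$.

On the other hand, a small unitary rotation moves $\rho$ to an interior state whose range is such an $R$. All nearby states supported on $R$ are biseparable, and they do span the Hermitian operators on $R$. This is a contradiction.
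\end{proof}

If $\mm\neq(1)$, then $A$ contains two states with orthogonal ranges, and one of them has rank at most $N/2$. Every partially separable set is contained in the biseparable set, so this state is not in $\inter S$. This completes the proofs of Theorem \ref{thm:main}(a) and Theorem \ref{thm:kinds}(a).

\subsection{Sudden death for all initial states}

We prove Theorem \ref{thm:main}(b). Suppose first that $|\mm|\le d_n$. Apply to party $n$ a semigroup of type $\mm$, given by Lemma \ref{lem:real}. Apply to each other party the depolarizing semigroup
\[
\rho\mapsto e^{-t}\rho+(1-e^{-t})I/d_p .
\]
The joint system has type $\mm$. For large $t$ the Choi state of each depolarizing channel is close to the maximally mixed state, so the channel is entanglement breaking. From then on all states are fully separable.

Conversely, suppose that every initial state is eventually separable. We claim that the range $R$ of any stationary state $\omega$ has the following property.
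\begin{quote}
$(*)$ The projectors onto the product vectors in $R$ span all operators on $R$.
\end{quote}
Every state supported on $R$ is bounded above by a multiple of $\omega$, and remains so under $\Lambda_t$. Thus $\Lambda_t$ preserves the space of operators on $R$. Being invertible, it maps this space onto itself. Choose a basis of the space consisting of states. At some common time all their images are separable, and the images still form a basis. Each image is a mixture of product vectors in $R$, which proves $(*)$.

Put $M=|\mm|$ and assume $M\ge2$. Choosing an eigenbasis of each $h_j$, we obtain $M$ stationary states with mutually orthogonal ranges $R_1,\dots,R_M$. Every sum of these ranges has property $(*)$.

Fix a party $p$, and regard $\HH$ as bipartite, with $p$ on the first side and all other parties on the second. The \emph{local supports} of a subspace are the smallest subspaces of the two sides whose tensor product contains it.

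\smallskip
\emph{Step 1. For each $l$, there is a side on which the local support of $R_l$ is orthogonal to those of all other $R_i$.}

Let $R=\bigoplus_{i\ne l}R_i$, and let $P$ and $Q$ project onto its two local supports. Take a product vector $z=x\otimes y\in R_l$ and consider the linear map
\[
T(X)=(\bra x\otimes I)\,X\,(I\otimes\ket y).
\]
For a product vector $w=u\otimes v\in R$ we have
\[
T(\ket w\bra w)=\langle x|u\rangle\langle v|y\rangle\,\ket v\bra u=0,
\]
because $\langle z|w\rangle=0$. By $(*)$ for $R$, it follows that $T(\ket w\bra{w'})=0$ for all $w,w'\in R$. So either $\bra x\otimes I$ or $I\otimes\bra y$ annihilates $R$, that is, $Px=0$ or $Qy=0$. In both cases
\[
(P\otimes I)\ket z\bra z(I\otimes Q)=0 .
\]
By $(*)$ for $R_l$, this identity persists when $\ket z\bra z$ is replaced by $\ket w\bra{w'}$, for any $w,w'\in R_l$. Hence $P\otimes I$ or $I\otimes Q$ annihilates $R_l$.

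\smallskip
\emph{Step 2. The side is the same for all $l$.}

Otherwise two ranges $R_l$ and $R_{l'}$ have orthogonal local supports on both sides. A vector of $R_l\oplus R_{l'}$ with two nonzero components then has Schmidt rank at least $2$. So every product vector of the sum lies in one summand, which contradicts $(*)$.

\smallskip
\emph{Step 3. For some party $p$, this side is $p$ itself.}

Suppose not. By $(*)$, there is a fully product vector $w=w_1+w_2$ with $0\ne w_1\in R_1$ and $0\ne w_2\in R_2$. For each $p$, a projection acting only on the other parties maps $w$ to $w_1$. So $w_1$ factors at party $p$, with the same factor as $w$. As this holds for every $p$, the vector $w_1$ is proportional to $w$. This is impossible, since $w_2$ is nonzero and orthogonal to $w_1$.

\smallskip
For the party given by Step 3, the $M$ local supports are mutually orthogonal. Therefore $M\le d_p\le d_n$. \qed

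\subsection{Separable asymptotic sets}

Two orthogonal product vectors are orthogonal at some party, but the party may vary with the pair. The next lemma shows that an algebraic family cannot profit from this freedom. It is close in spirit to Huang's lemma in CR geometry \cite{Huang}, although the proof does not use that result.

We need Bertini's theorem in the following form \cite[Theorem 3.3.1]{Laz}. If a morphism from an irreducible complex variety to a projective space has image of dimension at least $2$, then the preimage of a general hyperplane is irreducible.

\begin{lemma}\label{lem:orth}
Let $Y$ be an irreducible projective variety, and let $\psi:Y\to\PP(K)$ and $x_p:Y\to\PP(\HH_p)$ be morphisms, with $\psi$ onto. Suppose that whenever $\psi(u)\perp\psi(v)$, there is a $p$ with $x_p(u)\perp x_p(v)$. Then for some $p$ the span of $x_p(Y)$ has dimension at least $\dim K$.
\end{lemma}

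\begin{proof}
For $\dim K\le2$ this is immediate, so let $\dim K\ge3$, and put $y=\dim Y$. Let $\overline Y$ be the complex conjugate variety. Orthogonality is an algebraic condition on $\overline Y\times Y$. In particular
\[
Z=\{(u,v)\in\overline Y\times Y:\ \psi(u)\perp\psi(v)\}
\]
is a hypersurface, and all its components have dimension $2y-1$. We show that $Z$ is irreducible.

The fibre of $Z$ over $u$ is $Y_u=\psi^{-1}(\psi(u)^\perp)$. It is a proper closed subset of $Y$, so it has dimension at most $y-1$. Each component of $Z$ therefore projects onto $\overline Y$, and all its fibres have dimension $y-1$. For general $u$, Bertini's theorem says that $Y_u$ is irreducible, so every component contains all of $\{u\}\times Y_u$. These fibres sweep out a set of dimension $2y-1$. Two distinct components cannot share such a set, so there is only one component.

By hypothesis, $Z$ is covered by the $n$ closed sets $\{x_p(u)\perp x_p(v)\}$. It therefore lies in one of them. Lift an orthonormal basis of $K$ to points of $Y$. Their images under this $x_p$ are mutually orthogonal.
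\end{proof}

We now prove Theorem \ref{thm:main}(c). Given the bars, take them as the $K_j$, with $\dim F_j=1$. Then $A\subset S$, and Lemma \ref{lem:real} applies.

Conversely, let $A\subset S$. For each block consider the closed algebraic set
\[
\{([\psi],[e])\in\PP(K_j)\times\PP(F_j):\ \psi\otimes e\text{ is a product vector of }\HH_1\otimes\dots\otimes\HH_n\}.
\]
For every unit vector $\psi\in K_j$, the state $\ket\psi\bra\psi\otimes\tau_j$ is separable, so its range $\psi\otimes F_j$ contains a product vector. Hence the set projects onto $\PP(K_j)$, and so does one of its irreducible components, $Y_j$.

The $n$ factors of $\psi\otimes e$ define morphisms $x_p:Y_j\to\PP(\HH_p)$. Let $V_{j,p}$ be the span of $x_p(Y_j)$. If $\psi\perp\psi'$, then $\psi\otimes e\perp\psi'\otimes e'$, so Lemma \ref{lem:orth} gives a party $p$ with $\dim V_{j,p}\ge m_j$. The subspace
\[
B_j=V_{j,1}\otimes\dots\otimes V_{j,n}
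\]
thus contains a bar of dimension $m_j$.

It remains to see that $B_i\perp B_j$ for $i\ne j$. The two blocks are orthogonal, so the irreducible variety $\overline{Y_i}\times Y_j$ is covered by the closed sets $\{x_p(u)\perp x_p(v)\}$. It lies in one of them. For that party $V_{i,p}\perp V_{j,p}$, as required. \qed

\subsection{Entangled asymptotic sets}

We prove Theorem \ref{thm:main}(e). Here $n=2$, and we write $r_j=\dim F_j$.

\paragraph{Necessity.}
Let $A\subset E$. Gurvits and Barnum \cite{GB} proved that $I+\Delta$ is separable whenever $\Delta$ is Hermitian and $\Tr\Delta^2\le1$.

Suppose that $|\mm|\ge N-1$, and recall that $\sum_j m_jr_j\le N$. Either all $r_j$ equal $1$, or $\HH_0=0$ and the only exception is one block with $m_j=1$ and $r_j=2$. In both cases suitable weights in \eqref{eq:A} give a state proportional to $I-\lambda\ket v\bra v$, with $\|v\|=1$ and $0\le\lambda\le1$. This state is separable. Hence $|\mm|\le N-2$.

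Suppose next that $m_j>c$. Every subspace of dimension greater than $c$ contains a product vector \cite{Wallach,Partha}, so $r_j\ge2$ and $c<m_j\le\lfloor N/2\rfloor$. This forces $d_1=2$, $m_j=d_2$ and $\HH=K_j\otimes F_j$. Thus $\mm=(d_2)$, and we must exclude $d_2=2$.

In that case, separate the compact convex sets $A$ and $S$ by a Hermitian operator $W$ whose expectation is nonnegative on $S$ and negative on $A$. Let its eigenvalues be $\mu_1\ge\mu_2\ge\mu_3\ge\mu_4=-\nu$, where $\nu>0$. Johnston and Patterson \cite[Theorem 3]{JP} proved that every two-qubit witness satisfies
\begin{equation}\label{eq:JP}
\mu_3\ge0,\qquad \nu^2\le\mu_1\mu_3 .
\end{equation}
Write $\tau_1\propto\operatorname{diag}(t,1)$ in a basis $e_1,e_2$, with $t\ge1$. Testing $W$ on $I\otimes\tau_1$ gives
\[
0>t(\mu_3-\nu)+\mu_2+\mu_1\ge\mu_1-t\nu .
\]
Now choose $\psi$ so that $\psi\otimes e_1$ is orthogonal to the eigenvector of $\mu_4$. Testing $W$ on $\ket\psi\bra\psi\otimes\tau_1$ gives $0>t\mu_3-\nu$. Hence $\mu_1\mu_3\le t\nu\mu_3<\nu^2$, which contradicts \eqref{eq:JP}.

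\paragraph{A graded witness.}
For $0\le\ell\le d_1+d_2-2$, let $G_\ell$ be the span of the vectors $\ket{ij}$ with $i+j=\ell$, and let $w_\ell$ be their normalized sum. The orthogonal complement $U$ of all the $w_\ell$ has dimension $c$. It is the standard subspace without product vectors \cite{Wallach,Partha}: the numbers $\langle w_\ell|x\otimes y\rangle$ are positive multiples of the coefficients of a product of two nonzero polynomials.

By compactness, there is $\varepsilon\in(0,1)$ such that $W_0=\sum_\ell\ket{w_\ell}\bra{w_\ell}-\varepsilon I$ is nonnegative on product vectors. For $\delta>0$, conjugate $W_0$ by the product operator $\ket{ij}\mapsto\delta^{(i+j)/2}\ket{ij}$. The resulting operator $W$ is again nonnegative on $S$, and
\begin{equation}\label{eq:W}
Ww_\ell=(1-\varepsilon)\delta^\ell w_\ell,\qquad
Wu=-\varepsilon\delta^\ell u\quad(u\in U\cap G_\ell).
\end{equation}

Put $q=d_1+d_2-3$, so that $c+q=N-2$ and $c-q=(d_1-2)(d_2-2)\ge0$. For $1\le\ell\le q$ we have $\dim G_\ell\ge2$. Choose a unit vector $u_\ell\in U\cap G_\ell$ and set
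\[
v_\ell^\pm=(u_\ell\pm w_{\ell+1})/\sqrt2 .
\]
For small $\delta$,
\begin{equation}\label{eq:v}
\bra{v^\pm_\ell}W\ket{v_\ell^\pm}=\tfrac12\delta^\ell\big((1-\varepsilon)\delta-\varepsilon\big)\le-\tfrac14\varepsilon\delta^\ell .
\end{equation}
Complete $u_1,\dots,u_q$ to an orthonormal eigenbasis of $W$ on $U$. The $c-q$ new vectors and the $2q$ vectors $v_\ell^\pm$ form an orthonormal family of $N-2$ vectors. In this family all diagonal entries of $W$ are negative, and the only nonzero off-diagonal entries join $v_\ell^+$ to $v_\ell^-$.

\paragraph{Sufficiency, main case.}
Let $\max_j m_j\le c$ and $|\mm|\le N-2$. We may assume $|\mm|=c+q$, by adding blocks of size one and discarding them at the end. Arrange the family in a row, with $v_\ell^+$ at position $\ell$ and $v_\ell^-$ at position $\ell+c$. Cut the row into consecutive pieces of lengths $m_1,\dots,m_s$, and let $K_j$ be the span of the $j$th piece, with $r_j=1$.

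No piece is longer than $c$, so none contains both $v_\ell^+$ and $v_\ell^-$. Hence $W$ is negative definite on every $K_j$, and $A\subset E$.

\paragraph{Sufficiency, exceptional case.}
Let $d_1=2$ and $d_2=d\ge3$. The vectors $w_0,\dots,w_d,u_1,\dots,u_{d-1}$ are an orthonormal basis of $\HH$. Form another orthonormal basis from the pairs
\[
(f_1,g_1)=(v_1^+,w_0),\qquad (f_2,g_2)=(u_2,w_1),\qquad (f_d,g_d)=(w_d,v_1^-),
\]
\[
(f_i,g_i)=(u_i,w_i)\qquad(3\le i\le d-1).
\]
Identify $\HH$ with $K\otimes F=\mathbb C^d\otimes\mathbb C^2$ by $f_i=\ket i\otimes e_1$ and $g_i=\ket i\otimes e_2$. Take $\tau\propto\operatorname{diag}(t,1)$ with $t=\delta^{-3/2}$.

The only off-diagonal entries of $W$ in this basis join $f_1$ to $g_d$, and they do not contribute to $\Tr W(\sigma\otimes\tau)$. So this trace is a positive multiple of $\sum_i\sigma_{ii}\gamma_i$, where $\gamma_i=t\bra{f_i}W\ket{f_i}+\bra{g_i}W\ket{g_i}$. By \eqref{eq:W} and \eqref{eq:v},
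\[
\gamma_1\le1-\tfrac14\varepsilon\delta^{-1/2},\qquad
\gamma_2\le\delta-\varepsilon\delta^{1/2},\qquad
\gamma_d\le\delta^{d-3/2}-\tfrac14\varepsilon\delta,
\]
and $\gamma_i\le\delta^i(1-\varepsilon t)$ for $3\le i\le d-1$. Since $d\ge3$, all these numbers are negative for small $\delta$. Every state $\sigma\otimes\tau$ is therefore entangled, and Lemma \ref{lem:real} finishes the proof. \qed

\subsection{The Schmidt number}

It remains to prove the statement on class 4 in Theorem \ref{thm:kinds}(b). Let $X\subset\PP(\HH)$ be the variety of vectors of Schmidt rank at most $k$, and put $a=d_1-k$ and $b=d_2-k$. It is irreducible, spans $\PP(\HH)$, has codimension $ab$, and has degree
\begin{equation}\label{eq:deg}
g=\prod_{i=1}^a\prod_{j=1}^b\frac{i+j+k-1}{i+j-1}
\end{equation}
\cite[Example 19.10]{Harris}.

A general subspace of dimension at most $ab$ misses $X$. By the rotation argument of Lemma \ref{lem:rank}, every state in $\inter S$ has rank at least $ab+1$. Class 4 requires two such states with orthogonal ranges, so it requires $N\ge2ab+2$.

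Assume now that $N\ge2ab+2$, and put $r=\lfloor N/2\rfloor\ge ab+1$. Call an $r$-dimensional subspace $R$ \emph{good} if it contains unit vectors $z_1,\dots,z_{r^2}$ with two properties. They represent smooth points of $X$ at which $\PP(R)$ meets $X$ transversally. Their projectors form a basis of the Hermitian operators on $R$.

\begin{lemma}\label{lem:good}
Almost every $r$-dimensional subspace is good.
\end{lemma}

\begin{proof}
We use polarization: a function $f(u,v)$ on the square of a connected complex manifold, holomorphic in $u$ and antiholomorphic in $v$, is zero if it vanishes for $u=v$.

Suppose that $r\ge ab+2$. For general $R$, the section $X\cap\PP(R)$ is irreducible and spans $\PP(R)$ \cite[Proposition 18.10]{Harris}. By Bertini's theorem, its smooth transversal points form a dense open subset, which is a connected complex manifold. By polarization, a Hermitian form on $R$ that vanishes at all these points is zero. So their projectors span the Hermitian operators on $R$, and $R$ is good.

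Suppose that $r=ab+1$. We first show that $g\ge(r+1)^2$. Since $N-2ab\in\{2,3\}$, we have
\[
(a-k)(b-k)=2k^2-(N-2ab)\ge2k^2-3 .
\]
For $k\ge2$ the right side exceeds $(k-1)^2$ and is at least $5$. Thus both factors on the left are positive, so $a\ge3$ and $b\ge5$. Put $\ell=a+b\ge8$. The product \eqref{eq:deg} increases with $k$. Evaluating it at $k=2$, and using $3\le a\le\ell/2$, gives
\[
g\ge\frac1{a+1}\binom\ell a\binom{\ell+1}a
\ge\frac2{\ell+2}\binom\ell3\binom{\ell+1}3
\ge\frac{\ell^4}5\ge\Big(\frac{\ell^2}4+2\Big)^2\ge(r+1)^2 .
\]

Apply the general position and uniform position theorems \cite[Chapter III, \S1]{ACGH} to a general curve section of $X$. They show that, for $R$ in a dense Zariski open set, $X\cap\PP(R)$ consists of $g$ smooth transversal points, any $r$ of which span $R$, and that the monodromy group of these points is the full symmetric group. Hence the space $J$ of such subspaces, together with an ordering $z_1,\dots,z_g$ of their points, is a connected complex manifold.

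For $u,v\in J$, consider the $g$ operators $\ket{z_i(u)}\bra{z_i(v)}$. Suppose that the subspaces that are not good have positive measure. Then all minors of size $r^2$ of this family vanish for $u=v$ in a set of positive measure. By analyticity and polarization they vanish on all of $J\times J$. Taking $v$ to be a reordering of $u$, we find that for every permutation $\pi$ the operators $\ket{z_i}\bra{z_{\pi(i)}}$ span a space of dimension less than $r^2$.

But we can build a permutation for which this fails, one pair of indices at a time. As long as fewer than $r^2$ pairs have been chosen, at least $r$ indices are unused on each side. The corresponding vectors span $R$ on each side, so some unused pair gives an operator outside the span of the previous ones. After $r^2$ steps we have a contradiction.
\end{proof}

For a good subspace $R$, put $\rho_R=r^{-2}\sum_i\ket{z_i}\bra{z_i}$. Any positive operator of rank $r$ close enough to $\rho_R$ lies in the cone over $S$. Indeed, its range $R'$ is close to $R$, and by transversality $R'$ contains points $z_i'$ of $X$ close to the $z_i$. Their projectors form a basis of the Hermitian operators on $R'$. The coordinates of the operator in this basis are close to $r^{-2}$, hence positive.

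Rotating two orthogonal $r$-dimensional subspaces by a Haar random unitary gives, by Lemma \ref{lem:good}, two orthogonal good subspaces $R_1$ and $R_2$. Let $A$ be the segment from $\rho_{R_1}$ to $\rho_{R_2}$. By Lemma \ref{lem:real}, it suffices to show that each $\rho\in A$ lies in $\inter S$.

Write $\rho=\sum_{l=1}^LC_lC_l^\dagger$ with $L\ge N$, where each $C_l$ is an $N\times r$ matrix and $C_lC_l^\dagger$ is a positive multiple of $\rho_{R_1}$ or $\rho_{R_2}$. The matrix $(C_1,\dots,C_L)$ has at least $N$ columns, so it equals $\rho^{1/2}V$ for some $V$ with $VV^\dagger=I$. If a state $\sigma$ is close to $\rho$, then $\sigma^{1/2}V=(C_1',\dots,C_L')$ with each $C'_l$ close to $C_l$. Thus $\sigma=\sum_lC_l'C_l'^\dagger$ is a sum of operators in the cone over $S$, and $\sigma\in S$. \qed

\section{Interpretation and Generality}

In the geometric picture of \cite{geo,source}, the inclusion $A\subset\inter S$ is what guarantees sudden death. Theorem \ref{thm:main}(a) shows that an autonomous system with this guarantee forgets its initial state completely. The time dependence in the class 4 example of \cite{examples} therefore cannot be removed. The time dependence in the class 6 example can.

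Weaker requirements on the entanglement leave room for more memory. Maximizing $\sum_jm_j^2-1$ under the conditions of Theorem \ref{thm:main} gives the following sharp values.

\begin{corollary}
The largest dimension of the asymptotic set of an autonomous system is
\begin{itemize}
\item $0$, if $A\subset\inter S$;
\item $d_n^2-1$, if every initial state is eventually separable;
\item $Nd_n-1$, if $A\subset S$;
\item $c^2+(d_1+d_2-3)^2-1$, if $n=2$ and $A\subset E$, except that it is $8$ for a qubit and a qutrit.
\end{itemize}
\end{corollary}

\begin{proof}
The first two values come from the types $(1)$ and $(d_n)$. For the third, bars have dimension at most $d_n$, so $\sum_jm_j^2\le d_nN$, and $N/d_n$ parallel bars give equality. For the last, the best type in the main case of (e) is $(c,d_1+d_2-3)$. The exceptional type does better only when $d_2^2>2(d_2-1)^2$, that is, for $d_2=3$.
\end{proof}

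For example, consider any number of qubits. If all initial states undergo sudden death, at most one qubit of information survives. The proof also shows that a single party can then distinguish the $|\mm|$ stationary states. If entanglement is only required to vanish asymptotically, many classical labels can survive, but still no noiseless subsystem larger than a qubit. For two qutrits, the domino basis \cite{domino} gives orthogonal bars of type $(2,2,2,2,1)$. A system of this type can disentangle every state asymptotically, but it cannot disentangle every state in finite time.

The theorem also compares noiseless subsystems with decoherence-free subspaces. By (c), mixed encodings give no new memory type inside $S$. By (e), for two parties they give exactly one new family inside $E$. The space $\mathbb C^2\otimes\mathbb C^d$, with $d\ge3$, has a $d$-level subsystem all of whose encoded states are entangled, although it has no $d$-dimensional subspace with this property.

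Theorem \ref{thm:kinds}(b) shows that the absence of class 4 depends on the kind of entanglement. For two $d$-level systems and $k=2$, the class occurs exactly for $3\le d\le6$. For large $d$ it appears at $k/d\approx1-1/\sqrt2$.

Finally, the asymptotic set of an iterated channel also has the form \eqref{eq:A} \cite{BKNPV}. All the results except Theorem \ref{thm:main}(b) and its consequences therefore hold in discrete time. Part (b) uses the invertibility of $\Lambda_t$, and it needs it: complete dephasing in a product basis disentangles every state in one step and has $|\mm|=N$.

\section{More speculative comments}

We have not determined the memory types of class 6 for three or more parties, nor those of class 4 for the Schmidt number. It would also be useful to turn the packing condition in Theorem \ref{thm:main}(c) into explicit inequalities.

Drumond and Terra Cunha \cite{source} proposed, by analogy with the Palis conjecture, to put a measure on the set of evolutions and ask for the typical behavior of entanglement. Theorem \ref{thm:main} suggests asking this separately for each memory type, as is natural when symmetries protect some information. It tells us which behaviors are possible within a type. Their probabilities remain to be found.

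\end{document}
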